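\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\cntrct}{\mathbin{\lrcorner}}
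\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Analytic continuation of the coordinate ring\\
of a projective Poisson variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction.}

Let $X$ be a smooth complex projective Poisson variety, and let $L$ be
an ample line bundle on $X$. As Kontsevich observed in \cite{Ko}, the
bracket need not lift to the homogeneous coordinate ring of $X$.
Kaledin \cite{Ka} found the remedy. If $H^1(X,\calo_X)$ and
$H^2(X,\calo_X)$ vanish, then the pair $\langle X,L\rangle$ has a
unique formal deformation whose punctured cone is Poisson, with the
deformation parameter $t$ as the Hamiltonian of the dilations. The
construction applies to any line bundle, and the result is known as
the {\em twistor deformation}. Its analytic counterpart was
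constructed for small $t$ by Goto \cite{Go} and Hitchin \cite{H3}; see
also \cite{Gu2}, \cite{APS}.

It is natural to ask what happens for large $t$. The deformation is a
trajectory of a non-linear algebraic vector field on a parameter space
of Poisson varieties. As a rule, such trajectories branch when one
continues them analytically. In the familiar examples they do not, but
each example has its own explanation. For a conical symplectic
resolution, one uses the contracting $\C^*$-action \cite{N}. For a
plane blown up at points of a cubic, one uses the group law on the
cubic \cite{H3}. For $\PP^1\times\PP^n$ one meets Nahm's equations,
and one uses the Jacobian of the spectral curve \cite{H2}.

In this paper we prove that for projective $X$ branching never occurs.
The twistor deformation extends to a single-valued family over the
whole complex plane, with a discrete set of points removed. If $L$ is
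ample, then the structure constants of the deformed coordinate ring,
and those of its bracket, are {\em entire functions} of $t$. (In both
statements we pass to a power of $L$, which only rescales $t$.) More
generally, all the line bundles can be treated at once, and this gives
a Poisson deformation of the Cox ring over the whole space
$H^2(X,\C)$. We keep the cohomological assumptions of \cite{Ka}, and
we assume nothing about the bracket. Its rank and its degeneracies are
arbitrary, and its symplectic leaves may be transcendental. The
statement can be viewed as a commutative relative of Kontsevich's
conjecture \cite{Ko} on the analytic dependence of quantized
coordinate rings on the Planck constant.

The proof rests on two observations. Firstly, suppose that $L$ is the
pullback of a Poisson line bundle on a projective Poisson variety $Y$.
Then the twistor deformation keeps $Y$ fixed, and it moves whatever
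lies over $Y$ by a {\em linear} differential equation. Since $Y$ is
compact, this motion exists for all $t$. Secondly, the canonical
bundle of any Poisson variety is Poisson. If we run the Minimal Model
Program on $X$, then on the base of the resulting Mori fibration, and
so on, we end at a variety whose bracket is zero. Its line bundles,
together with the canonical bundles met on the way, span
$\Pic(X)\otimes\Q$. Thus the non-linear flow is a composition of
linear ones, each on its own model. Most of the work goes into
carrying the solution across flips.

Several ingredients are borrowed. The Poisson structure on the
canonical bundle is the modular one of \cite{P}, \cite{W}; its real
flow was used on Fano varieties in \cite{H1}, \cite{Gu1}. The descent
of brackets along contractions is in \cite{P}, and it is applied to
minimal models in \cite{C}. Lemma~\ref{red} is an analytic variation
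on the local triviality and gluing argument of \cite[Section 2]{Ka}.
The proof of Lemma~\ref{zero} adapts to singular varieties an argument
of Loray, Pereira and Touzet \cite{LPT}, based on a theorem of
Demailly.

Two questions remain open. We do not know whether the missing fibers
can be filled in by smooth varieties. Also, in the examples above the
moduli of the deformed variety are abelian functions of $t$, possibly
degenerate. We expect this in general, but we do not prove it.

\section{Statements and definitions.}

We work with complex analytic spaces, and we use the notions of a
Poisson algebra and a Poisson module as in \cite{Ka}. For a function
$f$, we write $H_f=\{f,-\}$. A Poisson space $\Y$ mapped to a manifold
$T$ is {\em Poisson over $T$} if the functions that come from $T$ are
central.

Let $N$ be a Poisson line bundle on $\Y$. A local generator $e$ of $N$
defines a vector field $\xi_e$ which preserves the bracket, and we
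have
\begin{equation}\label{xi}
\{f,e\}=\xi_e(f)e, \qquad \xi_{ue}=\xi_e-u^{-1}H_u
\end{equation}
for any function $f$ and any unit $u$. Conversely, a collection of
Poisson vector fields satisfying the second equation makes $N$ into a
Poisson line bundle. In particular, two Poisson structures on $N$
differ by a global Poisson vector field. The sheaf
$\bigoplus_{k\in\Z}N^k$ is a Poisson algebra \cite[Remark 1.1]{Ka}.

If $\Y$ is Poisson over $T$, we will say that $N$ has {\em velocity}
$v$ when all the fields $\xi_e$ project to the vector field $v$ on
$T$. Velocities add under tensor product. If a map $T'\to T$ takes a
vector field $v'$ to $v$, then the fields $(\xi_e,v')$ make the
pullback of $N$ to $\Y\times_TT'$ into a Poisson line bundle of
velocity $v'$. When $T$ is open in a vector space, we identify vectors
with constant vector fields.

\begin{remark}\label{can}
Assume that $\Y\to T$ is locally a product with a normal fiber, and
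that the reflexive power $\omega^{[r]}_{\Y/T}$ of the relative
canonical sheaf is invertible. Then the Lie derivative along
Hamiltonian vector fields makes $\omega^{[r]}_{\Y/T}$ into a Poisson
line bundle of velocity $0$. On the smooth locus this is standard
\cite{P}, \cite{W}, and the fields $\xi_e$ extend by normality.
\end{remark}

\begin{defn}
A {\em moment system} over an open subset $U\subset\C$ with coordinate
$t$ is a pair $\langle\X/U,\LL\rangle$ of a smooth projective family
$\X\to U$, Poisson over $U$, and a Poisson line bundle $\LL$ on $\X$
of velocity $\partial_t$.
\end{defn}

{\em Throughout the paper, $X$ is a smooth connected complex
projective Poisson variety with $H^1(X,\calo_X)=H^2(X,\calo_X)=0$.}
By \cite[Theorem 1.4]{Ka}, for any line bundle $L$ on $X$ the pair
$\langle X,L\rangle$ extends to a moment system over the formal disc,
uniquely up to an isomorphism. This is the twistor deformation. The
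system for $L^n$ is obtained from the one for $L$ by replacing $\LL$
with $\LL^n$ and $t$ with $t/n$. Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be a line bundle on $X$. After replacing $L$ with a positive
power, there exist a closed discrete subset $\Sigma\subset\C$, not
containing $0$, and a moment system over $\C\setminus\Sigma$ whose
fiber at $0$ is $\langle X,L\rangle$.
\end{theorem}

By uniqueness, the completion of this system at $0$ is the twistor
deformation. For an ample bundle, the coordinate ring extends across
$\Sigma$ as well.

\begin{theorem}\label{ring}
Let $L$ be an ample line bundle on $X$. After replacing $L$ with a
positive power, there exists a graded Poisson algebra
$A=\bigoplus_{k\geq0}A_k$ such that
\begin{enumerate}
\item[(i)] $A_0$ is the ring of entire functions of $t$, and each
$A_k$ is a free $A_0$-module of finite rank;
\item[(ii)] $\{t,a\}=ka$ for every $a\in A_k$;
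\item[(iii)] $A/tA\cong\bigoplus_kH^0(X,L^k)$, and the bracket induced
on $\Proj(A/tA)=X$ is the given one.
\end{enumerate}
\end{theorem}

Both theorems are deduced from a statement with many parameters. Let
$\Lambda$ be a lattice. By a {\em $\Lambda$-graded Poisson algebra
over} a Poisson space $\Y$ we will mean a sheaf
$\A=\bigoplus_{\lambda\in\Lambda}\A_\lambda$ of graded commutative
$\calo_\Y$-algebras, with all $\A_\lambda$ coherent, equipped with a
Poisson bracket of degree $0$ such that $\calo_\Y\to\A_0$ is a Poisson
map.

\begin{defn}
Assume that $\Y$ is Poisson over an open subset of
$V=\Lambda\otimes\C$. A $\Lambda$-graded Poisson algebra $\A$ over
$\Y$ is {\em Hamiltonian} if
$$
\{\ell,a\}=\ell(\lambda)a
$$
for every linear function $\ell$ on $V$ and every local section $a$ of
$\A_\lambda$.
\end{defn}

\begin{theorem}\label{cox}
There exist a free subgroup $\Lambda\subset\Pic(X)$ of finite index, a
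closed analytic subset $\Sigma$ of $V=\Lambda\otimes\C=H^2(X,\C)$ not
containing $0$, and a smooth projective family $\pi:\X\to
V\setminus\Sigma$, Poisson over its base and with fiber $X$ at $0$,
such that
\begin{enumerate}
\item[(i)] every $\lambda\in\Lambda$ extends to a Poisson line bundle
$\LL_\lambda$ on $\X$ of velocity $\lambda$;
\item[(ii)] over a neighborhood of $0$, the sum
$\bigoplus_\lambda\LL_\lambda$ is a Hamiltonian algebra over $\X$, and
its direct image $\bigoplus_\lambda\pi_*\LL_\lambda$ extends to a
Hamiltonian algebra $R$ over the whole of $V$.
\end{enumerate}
\end{theorem}

When $X$ is rigid, for instance a flag variety, Theorem~\ref{main}
becomes a statement of Painlev\'e type. The family is then trivial
near $t=0$ as a family of varieties, so the twistor deformation is
given by a germ of a curve $\sigma(t)$ in the cone $\Pi\subset
H^0(X,\Lambda^2\T_X)$ of Poisson structures.

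\begin{prop}\label{painleve}
Assume that $H^1(X,\T_X)=0$. Then for every $\Aut(X)$-invariant
regular function $f$ on $\Pi$, the germ $f(\sigma(t))$ extends to a
meromorphic function on $\C$.
\end{prop}

\begin{remark}
Let $X=\PP^1\times\PP^n$ and $\sigma=\partial_z\wedge\phi(z)$, where
$\phi$ is a quadratic polynomial with values in $\mathfrak{sl}_{n+1}$.
For $L=\calo(1,0)$, the deformed variety is the projective bundle on
$\PP^1$ with transition function $\exp(\pm t\phi(z)/z)$. This is the
flow of Nahm's equations \cite{H2}. The example shows that one cannot
replace entire functions with polynomials in Theorem~\ref{ring}.
\end{remark}

\subsection{The generically symplectic case.}

Assume that the bracket is non-degenerate at the generic point of $X$.
For $v\in V\setminus\Sigma$, let $U_v\subset\X_v$ be the open
symplectic leaf, and let $\Omega_v$ be its symplectic form. The poles
of $\Omega_v$ may have any order, and the polar divisor may have any
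singularities. We normalize Chern classes as in \cite{Ka}. The bundles
$\LL_\lambda$ then give a linear map $V\to H^2(U_v,\C)$, which we
denote by $w\mapsto[w]$.

\begin{lemma}
The manifolds $U_v$ form a $C^\infty$ fiber bundle over
$V\setminus\Sigma$. Under parallel transport along any path from $0$
to $v$, we have
$$
[\Omega_v]=[\Omega_0]+[v].
$$
\end{lemma}

\begin{proof}
The fields $\xi_e$ attached to $\LL_\lambda$ are Poisson, so they
preserve the degeneracy divisor. A partition of unity gives smooth
lifts of all constant vector fields which also preserve this divisor.
Since $\pi$ is proper, the first claim follows. By \cite[Lemma
1.7]{Ka}, applied to $U_v$, the Gauss--Manin derivative of
$[\Omega_v]$ in a direction $\lambda\in\Lambda$ equals $[\lambda]$.
The classes $[\lambda]$ are flat, so $[\Omega_v]-[v]$ is flat.
\end{proof}

Thus every class in the affine space $[\Omega_0]+[V]$, outside of a
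proper analytic subset, is the period of a smooth projective Poisson
deformation of $X$.

\section{Proofs.}

We begin with the linear part of the argument. Let $Z$ be a complex
manifold, and let $\Delta\subset\C$ be a convex open neighborhood of
$0$ with coordinate $s$. We allow $\Delta=\C$. Let $\Y\to
Z\times\Delta$ be a proper map such that $\Y$ is Poisson over
$Z\times\Delta$, and let $N$ be a Poisson line bundle on $\Y$ of
velocity $\partial_s$. Fix a lattice $\Lambda'$.

Consider a $(\Lambda'\oplus\Z)$-graded Poisson algebra $\A$ over $\Y$
such that $\{s,a\}=ka$ for $a\in\A_{\lambda,k}$. Its {\em reduction}
at $c\in\Delta$ is the $\Lambda'$-graded Poisson algebra
$\bigoplus_\lambda\A_{\lambda,0}/(s-c)$ over the slice
$\Y_c=\{s=c\}$. We will call $\A$ an {\em $N$-algebra} if it is also
equipped with a graded Poisson map of $\calo_\Y$-algebras
$\bigoplus_kN^k\to\bigoplus_k\A_{0,k}$.

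\begin{lemma}\label{red}
Reduction at $0$ is an equivalence between the groupoid of
$N$-algebras and the groupoid of $\Lambda'$-graded Poisson algebras
over $\Y_0$. If $z$ is a function on $Z$, and $\{z,-\}$ acts on the
component of degree $\lambda$ of the reduction by a scalar, then it
acts on every $\A_{\lambda,k}$ by the same scalar.
\end{lemma}

\begin{proof}
Call an open subset of $\Y$ a {\em box} if $N$ has a generator $e$ on
it, and the flow of $\xi_e$ identifies it with a product $U\times D$,
where $D\subset\Delta$ is a disc and $\xi_e=\partial_s$. Since
$\xi_e(s)=1$, boxes form a basis of the topology. Since $\xi_e$ is
Poisson and $s$ is central, the bracket on a box is pulled back from
$U$.

Over a box, an $N$-algebra has the form $\A'[e,e^{-1}]$, where
$\A'=\bigoplus_\lambda\A_{\lambda,0}$. Its bracket is determined by
the bracket on $\A'$ and by the operator $\nabla a=e^{-1}\{a,e\}$. The
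axioms say precisely that $s$ is central in $\A'$, and that $\nabla$
is a derivation of the product and of the bracket which extends
$\partial_s$. So each $\A_{\lambda,0}$ is a coherent sheaf with a
connection along $D$. By \cite[Th\'eor\`eme I.2.23]{Del}, it is
canonically the pullback of its restriction to any slice
$U\times\{c\}$. Horizontal sections form a Poisson subalgebra, which
is identified with the reduction.

Conversely, the bracket of an algebra over $U$ extends uniquely to its
pullback so that $s$ is central. Indeed, a derivation from the
structure sheaf to a coherent sheaf is the same as a linear map on
$\Omega^1$, and the Jacobi identity can be checked on generators. Thus
over a box, reduction at any point of $D$ is an equivalence. The claim
about $z$ also follows, because $z$ is horizontal and central in
$\calo_\Y$.

It remains to glue. Both groupoids are stacks over $Z$, so we may
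assume that $Z$ is relatively compact in a larger base over which $\Y$
and $N$ are defined. A box over the larger base restricts to a box
over $Z$, since $\xi_e$ kills the functions on $Z$. We claim that for
any compact $K\subset\Delta$ there exists $\varepsilon>0$ such that
for every $c\in K$:
\begin{enumerate}
\item[(a)] any isomorphism between the reductions at $c$ of two
$N$-algebras extends uniquely over the disc $|s-c|<\varepsilon$;
\item[(b)] any graded Poisson algebra over $\Y_c$ extends to an
$N$-algebra over this disc.
\end{enumerate}
Indeed, cover the compact closure of the slice by finitely many boxes,
and solve the problem on each of them. We have to compare the
solutions on double intersections. To do this, shrink the covering.
Then cover the closure of each new intersection, within the slice, by
finitely many smaller boxes that lie in the old intersection, and use
the equivalence on these boxes. Repeat the procedure to see that the
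comparisons agree with one another and satisfy the cocycle condition.
We obtain a gluing datum on a neighborhood of the closure of the
slice. All the boxes were chosen {\em without reference to the
algebras}, and they serve equally for the nearby slices. Since the map
is proper and $K$ is compact, this gives $\varepsilon$.

By (a) and the monodromy theorem, reduction at any point is fully
faithful. The same is true with $\Delta$ replaced by any convex open
subset. By (b), an algebra over $\Y_0$ can be continued along any path
in $\Delta$. By full faithfulness, the continuation is unique up to a
unique isomorphism, and it does not change under homotopy. Since
$\Delta$ is simply connected, reduction is essentially surjective.
\end{proof}

Next we construct the deformation for small values of the parameters.
Choose a free subgroup $\Lambda\subset\Pic(X)$ of finite index, and
put $V=\Lambda\otimes\C$. Let $\rho$ be the rank of $\Lambda$.

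\begin{lemma}\label{local}
There exist a polydisc $P\subset V$ around $0$, a smooth projective
family $\pi:\X\to P$, Poisson over $P$ and with central fiber $X$, and
a Hamiltonian algebra $\A=\bigoplus_\lambda\LL_\lambda$ over $\X$,
such that $\LL_\lambda$ is a line bundle extending $\lambda$, and the
products $\LL_\lambda\otimes\LL_{\lambda'}\to\LL_{\lambda+\lambda'}$
are isomorphisms.
\end{lemma}

\begin{proof}
Embed $X$ into $\PP^n$ so that $H^1(X,\calo(1))=0$. Smooth
subvarieties of $\PP^n$ equipped with a Poisson structure are
parametrized by a scheme of finite type over the Hilbert scheme. Let
$\HH$ be an affine \'etale neighborhood of the point $[X]$, with
universal family $\U\to\HH$. We may assume that $H^1(\calo)$,
$H^2(\calo)$ and $H^1(\calo(1))$ vanish on all fibers, and that a
basis $L_1,\dots,L_\rho$ of $\Lambda$ extends to $\U$.

Choose generators $e_\alpha$ of $L_j$ on an open covering
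$\{\U_\alpha\}$, and put $u_{\alpha\beta}=e_\beta/e_\alpha$. The
fields $u_{\alpha\beta}^{-1}H_{u_{\alpha\beta}}$ form a cocycle of
vertical Poisson vector fields. Use it to glue the schemes
$\U_\alpha[\epsilon]$, $\epsilon^2=0$, into a Poisson family over
$\HH[\epsilon]$. By our vanishing assumptions, $\calo(1)$ and its
sections extend to this family. Hence the family is induced by a map
$\HH[\epsilon]\to\HH$, that is, by a vector field $v_j$ on $\HH$. The
resulting maps $\U_\alpha[\epsilon]\to\U$ are Poisson vector fields
$\xi_\alpha$ which lift $v_j$. With the appropriate sign in the
gluing, they satisfy \eqref{xi}. Thus $L_j$ is a Poisson line bundle
of velocity $v_j$. Vector fields preserve the nilradical, so we may
now replace $\HH$ with the underlying reduced scheme.

We add the parameters one at a time. Assume given a map $P_d\to\HH$
from a $d$-dimensional polydisc, and a Hamiltonian algebra over the
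induced family, graded by the span of $L_1,\dots,L_d$. After shrinking
$P_d$, the flow of $v_{d+1}$ extends the map to $P_d\times\Delta$,
where $\Delta$ is a small disc. On the new family, $L_{d+1}$ has
velocity $\partial_s$. Lemma~\ref{red} gives an $L_{d+1}$-algebra with
the given reduction, and shows that it is Hamiltonian. Its components
are locally pullbacks of line bundles, and the products are
isomorphisms for the same reason.
\end{proof}

In what follows we shrink $P$ finitely many times without further
notice.

We now bring in the Minimal Model Program; see \cite{KM} for the basic
facts. Let $Y$ be a projective $\Q$-factorial klt variety. If $K_Y$ is
not pseudoeffective, then finitely many flips and divisorial
contractions lead from $Y$ to a Mori fiber space \cite[Corollary
1.3.3]{BCHM}. The base of the fibration is again $\Q$-factorial and
klt \cite{F}. Iterating, we obtain projective $\Q$-factorial klt
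varieties $X=Y_0,Y_1,\dots,Y_m$ and diagrams
\begin{equation}\label{step}
Y_i\overset{g_i}{\longrightarrow}B_i
\overset{g_i^+}{\longleftarrow}Y_{i+1}, \qquad 0\leq i<m.
\end{equation}
Here $g_i$ contracts a $K_{Y_i}$-negative extremal ray. The map
$g_i^+$ is its flip if $g_i$ is small, and the identity otherwise. The
last variety $Y_m$ is a point or has pseudoeffective canonical class.

We have $Rg_{i*}\calo=\calo=Rg^+_{i*}\calo$. Therefore $H^1(\calo)$
and $H^2(\calo)$ vanish on all these varieties. It follows that their
line bundles extend to any germ of a flat deformation, uniquely up to
an isomorphism. By the Contraction Theorem,
\begin{equation}\label{pic}
\Pic(Y_i)\otimes\Q=\Q K_{Y_i}\oplus g_i^*\Pic(B_i)\otimes\Q.
\end{equation}

\begin{lemma}\label{mmp}
The diagrams \eqref{step} extend to diagrams
$\Y_i\to\B_i\leftarrow\Y_{i+1}$ of Poisson maps between projective
families, Poisson over $P$, with $\Y_0=\X$. Each of the families is
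locally isomorphic, as a Poisson space over $P$, to the product of its
central fiber and $P$. If $P=P'\times P''$, then a Poisson isomorphism
$\Y_i\cong P'\times\Y_i|_{P''}$ over $P$ induces such isomorphisms for
$\B_i$ and $\Y_{i+1}$, compatible with the maps.
\end{lemma}

\begin{proof}
Call a flat projective Poisson family over $P$ {\em mobile} if it
carries Poisson line bundles whose velocities are constant and span
$V$. A mobile family is locally a product: integrate the corresponding
fields $\xi_e$ one after another. The family $\X$ is mobile. Assume
that we have constructed a mobile family $\Y_i$.

Let $D$ be the pullback to $Y_i$ of a sufficiently ample line bundle
on $B_i$. Then $H^1(Y_i,D^k)=0$ for $k\geq1$. So $D$ and all the
sections of its powers extend to $\Y_i$. They define a map
$g_i:\Y_i\to\B_i$ onto a flat projective deformation of $B_i$, with
$g_{i*}\calo=\calo$. The last equality gives a bracket on $\B_i$.

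Let $M$ be a Poisson line bundle on $\Y_i$ of velocity $v$. By
\eqref{pic}, some product $M^a\otimes\omega^{[b]}_{\Y_i/P}$ with $a>0$
is the pullback of a line bundle $M'$ on $\B_i$. By Remark~\ref{can},
this product is Poisson of velocity $av$, and so is its direct image
$M'$. Hence $\B_i$ is mobile.

If $g_i$ is not small, put $\Y_{i+1}=\B_i$. Otherwise, put
$\Y_{i+1}=\Proj\bigoplus_{k\geq0}\omega^{[k]}_{\B_i/P}$. Since $\B_i$
is locally a product, this space is, locally over $\B_i$, the product
of $Y_{i+1}$ and $P$. So it is normal and small over $\B_i$. The
bracket and the fields $\xi_e$ therefore extend to it, and it is
mobile.

For the last claim, note that $D$ on $P'\times\Y_i|_{P''}$ is pulled
back from the second factor, by the uniqueness of its extension. Hence
both constructions commute with the product decomposition.
\end{proof}

\begin{lemma}\label{zero}
The bracket on $\Y_m$ is zero.
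\end{lemma}

\begin{proof}
By local triviality, it suffices to consider $Y=Y_m$. Assume that its
Poisson bivector $\sigma$ has generic rank $2k>0$. Put $n=\dim Y$ and
$q=n-2k$. Choose a smooth projective variety $W$ and a generically
finite surjective map $p:W\to Y$ which factors through a resolution
$\wt{Y}$, and which Zariski-locally on $Y$ factors through the index
one covers. Then $p^*K_Y$ is a Cartier divisor. It defines a
pseudoeffective line bundle $M$ on $W$.

Let $\eta$ be a local generator of the canonical sheaf of an index one
cover. The cover is klt, so the forms $\eta$ and $\sigma^k\cntrct\eta$
pull back to regular forms on $W$ by \cite[Theorem 1.4]{GKKP}. These
glue to non-zero sections
$$
\iota\in H^0(W,\Omega^n_W\otimes M^{-1}), \qquad
\theta\in H^0(W,\Omega^q_W\otimes M^{-1}).
$$
Let $\varphi$ be the local plurisubharmonic weight of a singular
metric on $M$. Demailly proved \cite[Section 2]{Dem} that on a compact
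K\"ahler manifold, any holomorphic form $\theta$ with values in
$M^{-1}$ satisfies $\partial(e^\varphi\theta)=0$. Therefore
$u=e^\varphi\iota\wedge\overline{\theta}$ is a global
$\overline{\partial}$-closed current of type $(n,q)$.

Let $\omega$ be the Fubini--Study form of a projective embedding of
$Y$. Contraction with $\omega$ maps $(1,0)$-vectors to $(0,1)$-forms.
Let $\beta$ be the image of $\sigma$ under the second exterior power
of this map. It is a $\overline{\partial}$-closed $(0,2)$-form on the
smooth locus of $Y$. Locally $\sigma$ is the restriction of a
holomorphic bivector on the ambient space, so $\beta$ pulls back to a
smooth form on $\wt{Y}$. Since $Y$ has rational singularities,
$H^2(\wt{Y},\calo)=0$, and this form is $\overline{\partial}$-exact.
Hence $\int_Wu\wedge p^*\beta^k=0$. On the other hand, up to a
non-zero constant this integral equals
$$
\int_We^\varphi\,\theta\wedge\overline{\theta}\wedge p^*\omega^{2k}.
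$$
This is not zero, because $\theta\neq0$ and $p^*\omega$ is K\"ahler on
a dense open subset. We have a contradiction.
\end{proof}

Choose a projective modification $p:\Gamma\to\X$, with $\Gamma$
smooth, which resolves all the meromorphic maps
$\X\dashrightarrow\Y_i$. Denote by $q_i:\Gamma\to\Y_i$ the resulting
maps, and by $E$ the exceptional divisor of $p$. For a line bundle $N$
on $\Y_i$, the sheaf $(p_*q_i^*N)^{\vee\vee}$ is a line bundle on
$\X$. We will call its restriction to $X$ the {\em class} of $N$.

Say that $N$ is {\em basic} if either $i<m$ and
$N=\omega^{[r]}_{\Y_i/P}$, or $i=m$. A basic line bundle has a {\em
standard} Poisson structure of velocity $0$. In the first case it is
that of Remark~\ref{can}. In the second case it is the zero one, which
makes sense by Lemma~\ref{zero}.

By \eqref{pic} and induction, the classes of basic line bundles span
$\Pic(X)\otimes\Q$. So we can choose basic line bundles $N_d$ on
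$\Y_{i(d)}$, with $1\leq d\leq\rho$ and $i(1)\leq\dots\leq i(\rho)$,
whose classes $\mu_1,\dots,\mu_\rho$ lie in $\Lambda$ and are linearly
independent. {\em From now on, we replace $\Lambda$ with the subgroup
spanned by the $\mu_d$}, and we replace $\A$ with the corresponding
subalgebra. Let $s_1,\dots,s_\rho$ be the dual coordinates on $V$, and
take $P$ to be a polydisc in these coordinates. Put
$$
\R_i=\bigoplus_{\lambda\in\Lambda}\R_{i,\lambda}, \qquad
\R_{i,\lambda}=\bigcup_{n\geq0}q_{i*}\bigl(p^*\LL_\lambda(nE)\bigr).
$$
The bracket of two meromorphic sections with poles on $E$ is again
such a section. So $\R_i$ is a torsion-free sheaf of graded Poisson
algebras on $\Y_i$. We have
\begin{equation}\label{push}
\R_0=\A, \qquad g_{i*}\R_i=g^+_{i*}\R_{i+1}.
\end{equation}
If a line bundle $N$ on $\Y_i$ has class $\mu\in\Lambda$, the
projection formula gives isomorphisms
\begin{equation}\label{proj}
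\R_{i,\lambda+k\mu}\cong\R_{i,\lambda}\otimes N^k
\end{equation}
compatible with products.

\begin{lemma}\label{coh}
The sheaves $\R_{i,\lambda}$ are coherent, and $\R_{i,0}=\calo$. Thus
$\R_i$ is a Hamiltonian algebra over $\Y_i$. The quotient
$\R_{i,\lambda}^{\vee\vee}/\R_{i,\lambda}$ has no $\calo_P$-torsion.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $i$. If $g_i$ is not small,
apply \eqref{push}. If it is small, then $\R_i$ and $\R_{i+1}$
coincide on a common open subset of $\Y_i$ and $\Y_{i+1}$ whose
complements have codimension at least $2$. Therefore
$\R_{i+1,\lambda}$ embeds into the coherent sheaf
$(g_i^{+*}g_{i*}\R_{i,\lambda})^{\vee\vee}$, which is $\calo$ for
$\lambda=0$. Being an increasing union of coherent subsheaves, it is
coherent.

Let $x$ be a local section of $\R_{i,\lambda}^{\vee\vee}$ such that
$hx\in\R_{i,\lambda}$, where $h\neq0$ is a local function on $P$. Then
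$x$ is a meromorphic section of $p^*\LL_\lambda$. Apart from $E$, it
can have a pole only along the strict transform $D$ of a divisor
$\pi^{-1}(S)$, where $S$ is a component of $\{h=0\}$.

The fibers of all our families are normal and connected. On every
fiber, each step in Lemma~\ref{mmp} is a surjective map or a small
modification. Hence the map $\X\dashrightarrow\Y_i$ is defined at the
general point of every fiber, and it is dominant on that fiber. So
$q_i(D)$ is a divisor. But $\R_{i,\lambda}$ is reflexive outside of
codimension $2$. Therefore $x$ is regular on a dense open subset of
the part of $D$ where it is defined, and $x\in\R_{i,\lambda}$.
\end{proof}

We will now continue the algebras $\R_i$ analytically, one coordinate
at a time. Write $P=P'_d\times P''_d$, where $P'_d\subset\C^d$ has
coordinates $s_1,\dots,s_d$.

\begin{defn}
The algebra $\R_i$ is {\em $d$-entire} if, after shrinking $P$, there
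exist a Poisson isomorphism $\Y_i\cong P'_d\times\Y_i|_{P''_d}$ over
$P$, and a Hamiltonian algebra over $\C^d\times\Y_i|_{P''_d}$ whose
restriction to $\Y_i$ is isomorphic to $\R_i$.
\end{defn}

\begin{lemma}\label{up}
If $i=i(d)$ and $\R_i$ is $(d-1)$-entire, then $\R_i$ is $d$-entire.
\end{lemma}

\begin{proof}
Put $N=N_d$ and $s=s_d$. By \eqref{proj} and Lemma~\ref{coh}, we have
$\bigoplus_k\R_{i,k\mu_d}=\bigoplus_kN^k$. This gives $N$ a Poisson
structure of velocity $\partial_s$, and it makes $\R_i$ into an
$N$-algebra. But $N$ also has the standard structure, of velocity $0$.
The difference of the two is a global Poisson vector field $w$ on
$\Y_i$ which lifts $\partial_s$.

The flow of $w$ identifies $\Y_i$ with the product of a disc and the
slice $\{s=0\}$. By assumption, the slice is identified with
$P'_{d-1}\times\Y''$, where $\Y''=\Y_i|_{P''_d}$. Thus we get a
Poisson isomorphism $\Y_i\cong P'_d\times\Y''$ under which
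$w=\partial_s$. The bundle $N$ with its standard structure is pulled
back from $\Y''$. This is clear for a power of the relative canonical
sheaf, and for $i=m$ it holds because a line bundle is determined by
its central fiber. Take the same pullback on $\C^d\times\Y''$, and add
$\partial_s$ to all the fields $\xi_e$. We obtain a Poisson line
bundle $\wt{N}$ of velocity $\partial_s$ which extends $N$.

By assumption, $\R_i$ has a Hamiltonian extension over all values of
$s_1,\dots,s_{d-1}$. Its reduction at $s=0$ is a graded Poisson
algebra over $\C^{d-1}\times\Y''$. Apply Lemma~\ref{red} with
$Z=\C^{d-1}\times P''_d$ and $\Delta=\C$. We get an $\wt{N}$-algebra
over $\C^d\times\Y''$ with this reduction, and it is Hamiltonian. Over
$P$, it has the same reduction as $\R_i$. By Lemma~\ref{red} again, it
is isomorphic to $\R_i$ there.
\end{proof}

\begin{lemma}\label{down}
If $i<m$ and $\R_i$ is $d$-entire, then $\R_{i+1}$ is $d$-entire.
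\end{lemma}

\begin{proof}
Put $T=\C^d\times P''_d$. By Lemma~\ref{mmp}, the diagram
$\Y_i\to\B_i\leftarrow\Y_{i+1}$ is constant along $P'_d$. So it
extends to a diagram
$$
\Y\overset{g}{\longrightarrow}\B\overset{g^+}{\longleftarrow}\Y^+
$$
of normal spaces, proper over $T$. Let $\wt{\R}$ be the given
extension of $\R_i$ to $\Y$. If $g$ is not small, then $g_*\wt{\R}$
extends $\R_{i+1}$ by \eqref{push}.

Assume that $g$ is small. Let $\F_\lambda$ be the quotient of
$g^{+*}g_*\wt{\R}_\lambda$ by its torsion, and put
$\E_\lambda=\F_\lambda^{\vee\vee}$. Torsion is a Poisson ideal, since
$fa=0$ implies $f^2\{a,b\}=0$. Hence $\bigoplus\F_\lambda$ is a
Hamiltonian algebra over the common open subset of $\Y$ and $\Y^+$.
Each $\E_\lambda$ coincides with $\F_\lambda$ outside of codimension
$2$. By the Hartogs theorem, $\E=\bigoplus\E_\lambda$ is a Hamiltonian
algebra over $\Y^+$. Over $P$, we have
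$$
\F_\lambda\subset\R_{i+1,\lambda}\subset
\R_{i+1,\lambda}^{\vee\vee}=\E_\lambda,
$$
and we have to extend the middle term over $T$.

Choose a line bundle $N$ on $\Y_{i+1}$ which is very ample over $\B_i$
and has class $\mu\in\Lambda$. By \eqref{push} and \eqref{proj}, over
$P$ the sheaf $\F_{\lambda+k\mu}$ is the subsheaf of
$\R_{i+1,\lambda}\otimes N^k$ generated by its relative global
sections. In particular, $\F_{k\mu}=N^k$ for $k\geq0$. Replace $P$,
and with it $T$, once and for all, using a relatively compact smaller
polydisc. Then for each $\lambda$ there exists $k=k(\lambda)\geq0$
such that $\F_{\lambda+k\mu}=\R_{i+1,\lambda}\otimes N^k$ over $P$.
With this $k$, put
$$
\G'_\lambda=\{x\in\E_\lambda \mid
x\cdot\F_{k\mu}\subset\F_{\lambda+k\mu}\}.
$$
This is a coherent subsheaf of $\E_\lambda$ on the whole of $\Y^+$,
and over $P$ it equals $\R_{i+1,\lambda}$.

Let $\G_\lambda\subset\E_\lambda$ be the preimage of the
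$\calo_T$-torsion of $\E_\lambda/\G'_\lambda$. This torsion consists
of the sections supported on those associated subvarieties which do
not map onto $T$, so it is coherent (see \cite{S} for associated
subvarieties). By Lemma~\ref{coh}, we still have
$\G_\lambda=\R_{i+1,\lambda}$ over $P$. Now every associated
subvariety of $\E_\lambda/\G_\lambda$ maps onto $T$. Therefore {\em a
map from a coherent sheaf to $\E_\lambda/\G_\lambda$ which vanishes
over $P$ is zero}.

Apply this first to the unit and to the products
$\G_\lambda\otimes\G_{\lambda'}\to
\E_{\lambda+\lambda'}/\G_{\lambda+\lambda'}$. We see that
$\G=\bigoplus\G_\lambda$ is a subalgebra of $\E$. Next apply it to the
$\calo$-linear map
$\Omega^1\otimes\G_\lambda\to\E_\lambda/\G_\lambda$ given by
$df\otimes x\mapsto\{f,x\}$. We see that $\{\calo,\G\}\subset\G$. It
follows that the bracket $\G_\lambda\times\G_{\lambda'}\to
\E_{\lambda+\lambda'}/\G_{\lambda+\lambda'}$ is $\calo$-bilinear, so
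it vanishes as well. Thus $\G$ is a Hamiltonian algebra over $\Y^+$
which extends $\R_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cox}]
The algebra $\R_0$ is trivially $0$-entire. Go through
$i=0,\dots,m$. For each $i$, apply Lemma~\ref{up} to all $d$ with
$i(d)=i$, and then, if $i<m$, apply Lemma~\ref{down}. In the end we
find that $\R_m$ is $\rho$-entire, so it extends to $V\times Y_m$. Let
$R$ be the direct image of this extension on $V$. It is a Hamiltonian
algebra, and by \eqref{push} we have $R_\lambda=\pi_*\LL_\lambda$ over
$P$. This is the algebra required in (ii).

It remains to extend the family. Choose $\alpha\in\Lambda$ so ample
that on $X$ the classes $\alpha$, $2\alpha$, $\alpha+\mu_d$ and
$2\alpha+\mu_d$ are very ample and have no higher cohomology, and the
products
\begin{equation}\label{mult}
R_\alpha\otimes R_\alpha\to R_{2\alpha}, \qquad
R_\alpha\otimes R_{\alpha+\mu_d}\to R_{2\alpha+\mu_d}
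\end{equation}
are surjective at $0$. Let $S\subset R$ be the $\calo_V$-subalgebra
generated by $R_\alpha$, and put $\overline{\X}=\Proj
S\subset\PP(R_\alpha)$. Let $\overline{\LL}_d$ be the sheaf on
$\overline{\X}$ associated to the graded module $S\cdot
R_{\alpha+\mu_d}$, with the generators placed in degree $1$. In both
cases the relations form an increasing union of coherent subsheaves of
a coherent sheaf on $\PP(R_\alpha)$. So $\overline{\X}$ is a complex
space, projective over $V$, and $\overline{\LL}_d$ is coherent. Near
$0$ they coincide with $\X$ and $\LL_{\mu_d}$.

Let $\Sigma\subset V$ be the union of the supports of the cokernels of
\eqref{mult}, and of the image of the locus where $\overline{\X}\to V$
is not smooth or some $\overline{\LL}_d$ is not invertible. This is a
closed analytic subset, and $0\notin\Sigma$. Outside of $\Sigma$, the
surjectivity of \eqref{mult} shows that $S$ is a Poisson subalgebra of
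$R$, and that $S\cdot R_{\alpha+\mu_d}$ is a Poisson module over $S$.
Localize and take the components of degree $0$. Since $R$ is
Hamiltonian, we find that the family is Poisson over
$V\setminus\Sigma$, and that $\overline{\LL}_d$ is a Poisson line
bundle of velocity $\mu_d$. Tensor products of these bundles and their
inverses give (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Passing to a power, assume that $L$ has class $\lambda\in\Lambda$.
Pull back $\X$ and $\LL_\lambda$ by the map $j:\C\to V$,
$j(t)=t\lambda$, which takes $\partial_t$ to $\lambda$. The set
$j^{-1}(\Sigma)$ is analytic and does not contain $0$, so it is
discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
Passing to a power, assume that $L$ has class $\lambda\in\Lambda$ and
that $H^1(X,L^k)=0$ for $k\geq1$. We may assume that $X$ is not a
point, so $\lambda\neq0$. The linear functions which vanish on
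$\lambda$ are central in the subalgebra
$\calo_V\oplus\bigoplus_{k\geq1}R_{k\lambda}$. Therefore the pullback
of this subalgebra by $j$ is a graded Poisson algebra over $\C$, and
it satisfies (ii). Divide it by its torsion, which is a Poisson ideal.
The components become vector bundles on $\C$, hence trivial ones. Let
$A$ be the algebra of global sections, taken degree by degree. Then
(i) holds, and (iii) follows by base change, because
$R_{k\lambda}=\pi_*\LL_\lambda^k$ near $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{painleve}]
Pull back the algebra $S$ by $j$, and divide by torsion. The component
of degree $1$ is free; choose a basis. This embeds the family of
Theorem~\ref{main} into a fixed projective space. We get a map $h$
from $\C\setminus\Sigma$ to the scheme that parametrizes smooth
subvarieties with a Poisson structure. The equations of the fibers and
their brackets are obtained by linear algebra from the structure
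constants of $R$. So $h$ comes from a point of this scheme over the
field of meromorphic functions on $\C$.

Let $Z$ be the Zariski closure of the image of $h$. It is irreducible,
and the image of a small disc around $0$ is dense in it. Consider the
points of $Z$ obtained by embedding $X$, with some Poisson structure
$\sigma'\in\Pi$, by the complete linear system $|\alpha|$. They form a
constructible subset which contains the image of the disc, and so is
dense. Since $f$ is invariant, $f(\sigma')$ is a well-defined function
on this subset, and its graph is constructible. Hence on a dense open
subset it agrees with a rational function on $Z$. The composition of
this rational function with $h$ is the required meromorphic extension.
\end{proof}

\end{document}
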